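\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}

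\title{Failure of the factorization method for perfectly conducting obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a negative answer to the question whether Kirsch's factorization method is valid for perfect conductors in electromagnetic scattering. For every wave number and every finite $r$, we construct an obstacle of class $C^r$, free of interior resonance, for which the $(F^*F)^{1/4}$ and $F_\#$ tests reject almost every interior point for almost every polarization. We also show that the range identity behind these tests is false for some $C^\infty$ obstacles. The obstacles are finite unions of coaxial tori. The proof rests on an asymptotic analysis of the surface operator on currents whose low order multipole moments vanish.
\end{abstract}

\section{Introduction}

The factorization method decides whether a point belongs to a scatterer by testing whether the far field of a source placed at that point lies in the range of $(F^*F)^{1/4}$, where $F$ is the far field operator at one frequency. It was introduced for acoustic obstacles in \cite{Kir98} and is justified for many other models, including Maxwell's equations in penetrable media \cite{Kir04,KG08}. For the basic electromagnetic obstacle, the perfect conductor, its validity is a long-standing open question. We refer to \cite{KG08,CCM11,CK19}, and to \cite{CC05} for a survey of the open problems of this field. The introduction of \cite{CCH13} also mentions the electromagnetic case as open.

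All the usual ingredients but one are available: $F$ is normal, it factorizes through a surface operator, and this operator is invertible away from interior resonances. However its principal part is a difference of a magnetic and an electric energy and has no sign. For a ball this is harmless, since $F$ is diagonal and the test can be checked by hand (see \cite{CFH03} for computations in this geometry). Matrix examples show that the abstract range theorems need their sign conditions \cite{Fur21}, but they say nothing about the operators produced by actual obstacles. To our knowledge no perfect conductor was known for which either the test or the range identity fails.

We prove that both can fail. For every $r\ge2$ there is a $C^r$ perfect conductor whose Picard series diverges for almost every interior point and polarization, and there is a $C^\infty$ one for which the range of $(F^*F)^{1/4}$ does not contain that of the data-to-pattern operator (Theorem \ref{th:main}). The first obstacle satisfies all the standard hypotheses, so the method cannot be justified under them.

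Our setting resembles that of Chamaillard, Chaulet and Haddar \cite{CCH13}, who move the whole problem to the boundary and read the behavior of the method on the principal part of a surface operator. They treat scalar boundary conditions for which this part has a sign. Here we restrict the indefinite surface operator to the currents whose multipole moments of degree less than $l$ vanish, and we compute its limit as $l\to\infty$ for bodies of revolution. The limit is a form on a Hardy space of the meridian plane. Its electric and magnetic parts are coupled by one condition at each off-axis critical point of the planar Green function, as if an invisible wire loop were placed there. Suitable arrangements of tori make this form degenerate to any prescribed order, which produces incident waves that are scattered abnormally weakly.

Several tools are borrowed. Hardy spaces as limits of extremal problems on several curves go back to Widom \cite{Wid69}. Conjugating a $\bar\partial$ system by a holomorphic phase is the device of Bukhgeim \cite{Buk08}. The representation of axisymmetric waves by their values on the axis is classical \cite{Hen53}. A related use of complex analysis, for the eigenvalues of a single planar impedance obstacle, appears in \cite{PL26}.

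The paper is organized as follows. Section 2 recalls the range test and reduces its failure to an inequality. Section 3 gives the surface formulation for bodies of revolution, and Section 4 studies its limit at high multipole order. The counterexamples are constructed in Section 5. Two technical lemmas are proved in the appendix.

\section{The scattering problem and the range test in brief}

Let $D\subset\bR^3$ be a bounded open set with connected complement, $C^2$ boundary $\Gamma$ and outward normal $\nu$. After a dilation the wave number is $k=1$. For a tangential density $g\in L^2_t(S^2)$ let
\[
E_g(x)=\int_{S^2}e^{ix\cdot\hat\theta}g(\hat\theta)\,ds(\hat\theta).
\]
The scattered field $E^s$ is the radiating solution of $\curl\curl E^s=E^s$ outside $D$ with $\nu\times(E^s+E_g)=0$ on $\Gamma$, and $Fg$ is its far field pattern. The operator $F$ is compact and normal \cite{CK19}. Let $G$ map boundary data in $H^{-1/2}(\dv,\Gamma)$ to the far field of the corresponding radiating solution. For $y\in\bR^3$ and $p\in S^2$, the dipole pattern
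\[
\phi_{y,p}(\hat x)=(\hat x\times p)\times\hat x\;e^{-i\hat x\cdot y}
\]
belongs to the range $\cR(G)$ if and only if $y\in D$ \cite{CCM11}. The factorization method would assert that, if $1$ is not a Maxwell eigenvalue of $D$,
\begin{equation}\label{eq:test}
\cR(G)=\cR((F^*F)^{1/4}),\qquad\text{hence}\qquad y\in D\iff\phi_{y,p}\in\cR((F^*F)^{1/4}).
\end{equation}
By normality, $F_\#=|\re F|+|\im F|$ satisfies $|F|\le F_\#\le 2|F|$, so $F_\#^{1/2}$ has the same range as $(F^*F)^{1/4}$. If $\phi_{y,p}=(F^*F)^{1/4}u$, then
\begin{equation}\label{eq:nec}
|p\cdot E_g(y)|^2=|(g,\phi_{y,p})|^2\le\|u\|^2\,\|g\|\,\|Fg\|\qquad\text{for all }g.
\end{equation}
We shall violate this inequality.

\section{Analysis of the forward problem for bodies of revolution}

\subsection{Geometric framework}

We use cylindrical coordinates $(\rho,\varphi,z)$ and set $\zeta=z+i\rho$. A \emph{section} is a set $\Sigma\subset\bC$, symmetric about both axes, which is the union of $2M$ Jordan domains with $C^6$ boundaries and disjoint closures not meeting $\bR$. Rotating its upper half gives a union $D$ of $M$ solid tori. We call $\cC_1,\dots,\cC_M$ the upper boundary curves, $\tau$ their counterclockwise unit tangent, and $\Omega=\bC\setminus\overline\Sigma$.

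Let $h=\log(|\zeta|/\capa\Sigma)+o(1)$ be the Green function of $\Omega$ with pole at infinity, and $\Phi$ the multivalued holomorphic function with $\re\Phi=h$ that is real on the positive axis. Its derivative $\Phi'$ is single valued and odd, with $2M-1$ zeros counted with multiplicity. If $\omega_i$ is the harmonic measure of $\cC_i$, then $w=e^{\Phi/\omega_i}$ maps an exterior collar of $\cC_i$ conformally onto an annulus $1<|w|<e^{t_0}$. We rotate $w$ so that the origin of $\theta=\arg w$ depends continuously on $\Sigma$ and respects the symmetries. The boundaries of nearby sections are always identified through $\theta$.

Fix $R\ge10$ and let $\cO=\{|\rho|<1\}\cup\{|\zeta|>R\}$.

\begin{definition}\label{def:adm}
A section is admissible if
\begin{enumerate}[(i)]
\item $2i\in\Sigma$, $\overline\Sigma\cap\overline\cO=\emptyset$, and $\sup_{\cO}|(\zeta^2+4)\Phi'(\zeta)/\zeta-1|<\varepsilon_0$;
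\item the $M-1$ zeros $\zeta_s=z_s+i\rho_s$ of $\Phi'$ in the upper half plane are simple;
\item $1$ is not a Maxwell eigenvalue of $D$.
\end{enumerate}
\end{definition}

These conditions are open in $C^6$. The absolute constant $\varepsilon_0$ is chosen as follows. For $\zeta\in\overline\cO$ with $z\ge0$ and $\rho>0$, let $L_\zeta$ be the path $\zeta+(1-i)t$ if $\rho\le1$, and $\zeta e^{(1-i)t}$ otherwise, followed for $t\geq 0$ until it reaches $\bR$. For $z<0$ take the mirror image. We have
\[
\re\frac{(1-i)\zeta}{\zeta^2+4}=\frac{z(4+|\zeta|^2)+\rho(4-|\zeta|^2)}{|\zeta^2+4|^2}\ge c\,\Big|\frac{\zeta}{\zeta^2+4}\Big|\qquad(z\ge0,\ 0\le\rho\le1),
\]
and $\zeta^2/(\zeta^2+4)$ is close to $1$ for $|\zeta|\ge R$. So for $\varepsilon_0$ small, $h$ increases along $L_\zeta$, and
\begin{equation}\label{eq:ascent}
h(\xi)\ge h(\zeta)+c|\xi-\zeta|\qquad(\xi\in L_\zeta),
\end{equation}
with $c>0$ uniform for $\zeta$ in compact subsets of $\overline\cO\cap\{\rho>0\}$. From now on all sections are admissible.

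\subsection{A surface formulation}

Let $S$ be the single layer potential with the real kernel $\cos|x-x'|/(4\pi|x-x'|)$. For a current $J\in H^{-1/2}(\dv,\Gamma)$ set
\[
E[J]=SJ+\nabla S\dv_\Gamma J,\qquad (AJ)(\hat x)=\Big(\hat x\times\int_\Gamma e^{-i\hat x\cdot x'}J(x')\,ds(x')\Big)\times\hat x .
\]
The radiating field generated by $J$ is $E[J]+\frac{i}{16\pi^2}E_{AJ}$, and its far field is $AJ/4\pi$. Under condition (iii), the map sending $J$ to the tangential trace of this field is an isomorphism, and $A$ is injective with dense range \cite{BH03,CK19}. In particular $\cR(G)=\cR(A)$. After pull-back to a fixed surface these operators depend continuously on $\Gamma$ in norm (see e.g.\ \cite{Hen26}), and so does $F$.

We work in the real Hilbert space $\cJ$ of currents
\[
J=(J_\tau\tau+iJ_\varphi e_\varphi)e^{i\varphi},\qquad \dv_\Gamma J=\sigma e^{i\varphi},\qquad\sigma=\rho^{-1}\big(\partial_\tau(\rho J_\tau)-J_\varphi\big),
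\]
where $J_\tau\in H^{1/2}$ and $J_\varphi\in H^{-1/2}$ are real functions on $\bigcup\cC_i$. On $\cJ$ the form
\[
N(J,J')=\int_\Gamma E[J]\cdot\overline{J'}\,ds=\langle SJ,J'\rangle-\langle S\dv_\Gamma J,\dv_\Gamma J'\rangle
\]
is real and symmetric. We have $AJ=\sum_{l\ge1}(AJ)_l$, where $(AJ)_l$ lies in the real span $\cY_l$ of two orthonormal vector spherical harmonics of degree $l$ and order $1$. The space
\[
W^l=\{J\in\cJ:\ (AJ)_{l'}=0\text{ for }l'<l\}
\]
has codimension $2(l-1)$. Since $A$ is injective, bounded sequences $J_n\in W^{l_n}$ with $l_n\to\infty$ tend weakly to $0$. This remains true when the sections vary and converge in $C^6$ to an admissible one.

\begin{lemma}\label{lem:surf}
Let $J\in\cJ$ satisfy $N(J,J')=0$ for all $J'\in W^l$. Then $N(J,\cdot)=(g^0,A\,\cdot)$ for some $g^0\in\cY_1+\dots+\cY_{l-1}$. The density $g=g^0+\frac{i}{16\pi^2}AJ$ satisfies $Fg=-AJ/4\pi$, and $E_g$ coincides in $D$ with the radiating field generated by $J$.
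\end{lemma}
\begin{proof}
The first claim is linear algebra. Since $(g^0,AJ')=\int_\Gamma E_{g^0}\cdot\overline{J'}$, the fields $E[J]$ and $E_{g^0}$ have the same tangential trace. So do $E_g$ and the radiating field of $J$. The exterior and interior uniqueness theorems conclude.
\end{proof}

The field $Q=E[J]+\curl E[J]$ satisfies $\curl Q=Q$ off $\Gamma$. The meridian components of $E[J]$ are real and its azimuthal component is imaginary (up to the factor $e^{i\varphi}$), and the opposite holds for $\curl E[J]$. Hence $|E[J]|\le|Q|$. Write
\[
Q=(Q_ze_z+Q_\rho e_\rho+i\rho^{-1}\psi e_\varphi)e^{i\varphi},\qquad U=Q_z-iQ_\rho,\qquad V=Q_z+iQ_\rho,
\]
and let $v=Q_1-iQ_2=\frac i2(U-V)+\psi/\rho$, an axisymmetric solution of $\Delta v+v=0$. In cylindrical coordinates, $\curl Q=Q$ and $\dv Q=0$ give
\begin{gather}
2\partial_{\bar\zeta}(\rho^{1/2}U)=\frac{\frac i2V+(\rho^{-1}+1)\psi}{\rho^{1/2}},\qquad
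2\partial_{\zeta}(\rho^{1/2}V)=\frac{-\frac i2U+(\rho^{-1}-1)\psi}{\rho^{1/2}},\label{eq:dbar}\\
2\,d\psi=(1-\rho)U\,d\zeta+(1+\rho)V\,d\bar\zeta,\label{eq:dpsi}\\
\begin{aligned}
d(e^{iz}\rho Q_z)&=e^{iz}\rho\big((\partial_zv-iv)\,d\rho-\partial_\rho v\,dz\big),\\
d(e^{iz}\rho\psi)&=e^{iz}\rho\big((v-i\rho Q_z)\,d\rho+(Q_z+i\rho v)\,dz\big).
\end{aligned}\label{eq:ode}
\end{gather}
On each $\cC_i$ introduce the real densities $q^\pm=\rho^{1/2}(J_\varphi\mp\sigma)|d\zeta/d\theta|=\sum_\mu q^\pm_\mu e^{i\mu\theta}$.

\begin{lemma}\label{lem:princ}
\begin{enumerate}[(a)]
\item The map $J\mapsto(\mu^{-1/2}q^+_{-\mu},\mu^{-1/2}q^-_{\mu})_{\mu\ge1,\,i\le M}$ is Fredholm from $\cJ$ into $\ell^2$, with real index $2M$.
\item Up to a compact form, $N(J,J)=4\pi^2\sum_i\sum_{\mu\ge1}\mu^{-1}\re(q^+_{-\mu}q^-_\mu)$.
\item The exterior traces of $U,V,\psi$ are bounded in $H^{-1/2}$ by $C\|J\|$. Up to compact operators from $\cJ$ into $H^{-1/2}$,
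\[
\rho^{1/2}U\frac{d\zeta}{d\theta}=i\sum_{\mu\ge1}q^+_{-\mu}e^{-i\mu\theta},\qquad\rho^{1/2}V\frac{d\bar\zeta}{d\theta}=i\sum_{\mu\ge1}q^-_{\mu}e^{i\mu\theta}.
\]
\end{enumerate}
The compact remainders depend continuously on $\Sigma\in C^6$.
\end{lemma}
\begin{proof}
The map $(J_\tau,J_\varphi)\mapsto(q^+,q^-)$ has index $0$, and in (a) we discard two real means on each curve. For (b), the azimuthal integral of the kernel of $S$ has the singular part $-(2\pi)^{-1}(\rho\rho')^{-1/2}\log|\zeta-\zeta'|$, the contribution of $J_\tau$ to $\langle SJ,J\rangle$ is compact, and $J_\varphi^2-\sigma^2=(J_\varphi-\sigma)(J_\varphi+\sigma)$. For (c), the jump of $Q$ across $\Gamma$ is $J\times\nu-(\dv_\Gamma J)\nu$, that is
\[
[\rho^{1/2}U]\,d\zeta=iq^+d\theta,\qquad[\rho^{1/2}V]\,d\bar\zeta=iq^-d\theta .
\]
As $Q$ is locally square integrable, \eqref{eq:dbar} shows that near $\cC_i$ the function $\rho^{1/2}U$ is the Cauchy integral of its jump plus an $H^1$ function. The exterior trace of a Cauchy integral is the projection on negative frequencies, up to a compact operator. The same applies to $\overline V$, and $\psi$ is $H^1$ on each side by \eqref{eq:dpsi}.
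\end{proof}

\subsection{The field on the axis}

Let $f$ be the restriction of $v$ to the axis $\rho=0$. It is an integral over $\zeta'\in\bigcup\cC_i$ of expressions that are odd in $\sqrt{(\xi-\zeta')(\xi-\bar\zeta')}$. Therefore $f(\xi)$ extends to $\overline\cO$ as a two-valued holomorphic function, which changes sign around each of the two components of $\bC\setminus\cO$.

Let $j_l,y_l$ be the spherical Bessel functions. Denote by $F_l$ and $\tilde F_l$ the multiples of $\xi^{-1}(\partial_\xi+i)(\xi y_l)$ and $(\partial_\xi+i)(\xi j_l)$ that behave like $\xi^{-l-2}$ and $\xi^l$ at $0$. Evaluating the multipole expansion \cite{CK19} of $Q$ on the positive axis gives
\begin{equation}\label{eq:series}
f=\pm\sum_{l\ge1}c_lF_l\quad(|\xi|\ge R),\qquad|c_l|=\gamma_l\|(AJ)_l\|,\qquad\gamma_l=c\,l\sqrt{2l+1}\,(2l-1)!!,
\end{equation}
where $c$ is an absolute constant and $(AJ)_l\mapsto c_l$ is a real linear bijection from $\cY_l$ onto $\bC$. We shall use the two facts
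\begin{gather}
\frac1{2\pi i}\oint\xi F_l\tilde F_{l'}\,d\xi=\delta_{ll'},\label{eq:biorth}\\
\xi^{l+2}F_l=e^{\xi^2/4l}+o(1),\qquad\xi^{-l}\tilde F_l=e^{-\xi^2/4l}+o(1)\qquad(|\xi|\le3\sqrt l,\ l\to\infty).\label{eq:bessel}
\end{gather}
The second follows from the power series of $j_l$ and $y_l$. For the first, put $u_1=\xi y_l$ and $u_2=\xi j_{l'}$. By Bessel's equation, $\oint(u_1'+iu_1)(u_2'+iu_2)$ equals both $-l(l+1)\oint u_1u_2\xi^{-2}$ and $-l'(l'+1)\oint u_1u_2\xi^{-2}$, and for $l=l'$ the last integral is an explicit residue.

\section{Limit of the surface operator at high multipole order}

\subsection{The limit space}\label{sec:limit}

In this section $n\to\infty$ along a sequence of even integers, and $\Sigma_n\to\Sigma$ in $C^6$. We are given functions $P_n$, holomorphic in $\Omega_n$ and zero-free up to the boundary, even, real on $\bR$, with $P_n\sim p_n\zeta^n$ at infinity and $p_n>0$. We assume that
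\begin{equation}\label{eq:hyp}
\log|P_n|\to\eta\ \text{ in }C^2(\partial\Sigma),\qquad P_n/|P_n|\to u_s\ \text{ at the zero of $\Phi_n'$ close to }\zeta_s .
\end{equation}
The function $\log|P_n|-nh_n$ is harmonic and uniformly bounded. Hence $|P_n|\asymp e^{nh_n}$, $p_n\asymp(\capa\Sigma_n)^{-n}$, and $P_n'/P_n=n\Phi_n'+O(1)$ locally. By nonstationary phase, $P_n/\overline{P_n}$ tends weakly to $0$. The winding numbers $j_i$ of $P_n$ along $\cC_i$ satisfy $j_i/n\to\omega_i$ and $\sum_{i\le M}j_i=n/2$, and the functions $(P_nw^{-j_i})^{\pm1}$ are precompact in $C^1$ on the closed collars. Define
\begin{equation}\label{eq:ts}
t_s=\frac{\rho_s-1}{\rho_s+1}\;\frac{|\zeta_s\Phi''(\zeta_s)|}{i\zeta_s\Phi''(\zeta_s)\,u_s^2},\qquad\kappa=\frac{e^{-2\eta}}{|\zeta\Phi'|}\quad\text{on }\partial\Sigma .
\end{equation}

\begin{definition}
For an integer $m\ge0$, $\cM^m$ is the space of holomorphic functions $b$ on $\Omega$ that are of Hardy class $H^2$ near $\partial\Sigma$, are $O(|\zeta|^m)$ at infinity, and satisfy
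\begin{equation}\label{eq:wire}
b(\bar\zeta_s)=t_s\,b(\zeta_s),\qquad s=1,\dots,M-1.
\end{equation}
It is a closed subspace of $\cH=L^2(\partial\Sigma;\bC)$, which we regard as a real Hilbert space with the symmetric form
\[
\cN(b,b')=\re\int_{\partial\Sigma}b(\zeta)\,b'(\bar\zeta)\,\kappa\,|d\zeta| .
\]
\end{definition}

Put $Z_n=e^{i\pi/4}\zeta^{1/2}P_n$ in the upper half plane. We define $\Theta_n:\cJ\to\cH$ by setting, for $\zeta$ on the $i$-th upper curve of $\Sigma_n$,
\[
\Theta_nJ(\zeta)=iZ_n\frac{d\theta}{d\zeta}\sum_{\mu\ge1}\sqrt{\frac{\omega_i}\mu}\,q^+_{-\mu}e^{-i\mu\theta},\qquad
\Theta_nJ(\bar\zeta)=i\,\overline{Z_n\frac{d\theta}{d\zeta}}\sum_{\mu\ge1}\sqrt{\frac{\omega_i}\mu}\,q^-_{\mu}e^{i\mu\theta}.
\]
Recall that the gap between two closed subspaces is the norm of the difference of their orthogonal projections.

\begin{proposition}\label{prop:limit}
Fix $m\ge0$ and let $l=n-m-1$. For $n$ large the following holds on $\Sigma_n$.
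\begin{enumerate}[(a)]
\item $\|\Theta_nJ\|\asymp\|J\|$ on $W^l$, the spaces $\Theta_nW^l$ converge in gap to $\cM^m$, and
\[
N(J,J')=-\pi\,\cN(\Theta_nJ,\Theta_nJ')+o(\|J\|\|J'\|)\qquad(J,J'\in W^l).
\]
\item For $J\in W^l$ and a fixed neighborhood $\mathcal B$ of $\overline D$, $\|e^{nh_n}E[J]\|_{L^2(\mathcal B\setminus D_n)}\le C\sqrt n\,\|J\|$.
\item For $J\in W^l$ and $l'\ge l$, $|c_{l'}|\le C\,np_n^{-1}n^{(l'-l)/2}\|J\|$. If $J_n\in W^l$ and $\Theta_nJ_n\to b$, then $\sqrt{2/\pi}\,p_nc_l/n$ tends to the coefficient of $\zeta^m$ in the expansion of $b$ at infinity.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition.

\subsection{Weighted estimates and compactness}

For $J\in W^l$ let $\alpha_n=P_nf/n$ and $a_n=\sup_{\partial\cO}|\alpha_n|$. For $\zeta\in\Omega_n$ with $\rho>0$ let
\begin{gather*}
b_n(\zeta)=\sqrt{\rho/n}\;Z_nU,\qquad b_n(\bar\zeta)=\sqrt{\rho/n}\;\overline{Z_n}\,V,\\
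X_n=\big(b_n(\zeta),\ \overline{b_n(\bar\zeta)},\ n^{-1/2}P_n\psi,\ n^{-1/2}P_n\overline\psi\big).
\end{gather*}
The next lemma controls the fields near the axis and at infinity. Its proof is in the appendix.

\begin{lemma}\label{lem:outer}
For $n$ large, with constants independent of $n$ and $J\in W^l$:
\begin{enumerate}[(a)]
\item $|\alpha_n|\le Ca_n$ on bounded subsets of $\overline\cO$, and $|c_{l'}|\le Ca_n\,np_n^{-1}n^{(l'-l)/2}$. If $a_n$ is bounded and $\alpha_n\to\alpha$ locally uniformly, then $\xi^{1-m}\alpha(\xi)\to\lim p_nc_l/n$ as $\xi\to\infty$, on the branch defined by the positive axis.
\item $|X_n|\le Ca_n$ on compact subsets of $\cO\cap\{\rho>0\}$. On those lying in $\{z>0\}$,
\begin{equation}\label{eq:wkb}
\sqrt{\frac{2\pi\rho}n}\;v=\frac{e^{i\pi/4}\alpha_n(\zeta)}{P_n\sqrt{\Phi'}}+\frac{e^{-i\pi/4}\alpha_n(\bar\zeta)}{\overline{P_n\sqrt{\Phi'}}}+o\Big(\frac{a_n}{|P_n|}\Big).
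\end{equation}
\item $a_n\le C\sup_{\mathcal T}|X_n|$, where $\mathcal T$ is a fixed small neighborhood of $\partial\cO\cap\{\rho>0\}$.
\end{enumerate}
\end{lemma}

Let $\tilde\Theta_nJ$ be the sequence of Lemma \ref{lem:princ}(a), indexed on $\cC_i$ by $\mu-j_i\in\mathbb Z$ and completed by zeros. Then $\Theta_n=I_n\tilde\Theta_n$, where $I_n:\ell^2(\mathbb Z)^{2M}\to\cH$ is summation of Fourier series followed by multiplication by a zero-free function. It suffices to prove Proposition \ref{prop:limit} along subsequences, so we may assume that $P_nw^{-j_i}$ converges, and thus that $I_n$ converges in norm to an isomorphism $I$. Let $\Pi$ be the projection on the indices $\mu-j_i\ge1$, and let $\Omega_n'=\Omega_n\cap\{\rho>\frac12,\ |\zeta|<2R\}$.

\begin{lemma}\label{lem:compact}
For $J\in W^l$ we have $a_n+\|X_n\|_{L^2(\Omega_n')}\le C\|J\|$. Every bounded sequence $J_n\in W^l$ has a subsequence for which $\tilde\Theta_nJ_n\rightharpoonup I^{-1}b$ with $b\in\cM^m$, and $(1-\Pi)\tilde\Theta_nJ_n$ converges strongly. Moreover $b=\sqrt{2/\pi}\,(\zeta/\Phi')^{1/2}\lim\alpha_n$ in $\cO$.
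\end{lemma}
\begin{proof}
In Steps 1 to 4 we assume that $e_n=\|J_n\|+a_n+\|X_n\|_{L^2(\Omega_n')}$ is bounded, and we extract subsequences freely.

\emph{Step 1: interior points.} Since $Z_n$ and $P_n$ are holomorphic, \eqref{eq:dbar} and \eqref{eq:dpsi} give
\begin{equation}\label{eq:X}
|\partial_{\bar\zeta}X_n|\le C|X_n|
\end{equation}
in $\Omega_n$, with $C$ uniform on compact subsets of $\{\rho>0\}$. By Lemma \ref{lem:outer}(b), $X_n$ is bounded in $L^2_{\rm loc}(\Omega\cap\{\rho>0\})$. By \eqref{eq:X} it is then bounded in $H^1_{\rm loc}$, hence in $W^{1,4}_{\rm loc}$, so it converges locally uniformly. Dividing $\partial_\zeta(P_n\psi)=P_n'\psi+P_n\partial_\zeta\psi$ by $n^{3/2}$ shows that the product of $\Phi'$ with the limit of the third component vanishes. The same holds for the fourth, so both tend to $0$. Now \eqref{eq:dbar} reads
\[
\partial_{\bar\zeta}b_n(\zeta)=\frac i{4\rho}\,\frac{Z_n}{\overline{Z_n}}\,b_n(\bar\zeta)+o(1),
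\]
and the right-hand side tends weakly to $0$. The second component is treated likewise. Thus $b=\lim b_n$ is holomorphic in $\Omega\setminus\bR$.

\emph{Step 2: critical points.} Let $\zeta_s^n$ be the zero of $\Phi'_n$ near $\zeta_s$. Integrate \eqref{eq:dpsi} over an arc of fixed small length through $\zeta_s^n$, on which $\im\Phi_n$ is constant and $h_n$ is minimal at $\zeta_s^n$. Its unit tangent there tends to a number $e$ with $e^2\Phi''(\zeta_s)>0$. The values of $\psi$ at the ends are $O(e^{-cn}/|P_n(\zeta_s^n)|)$. On the arc,
\[
Z_n=Z_n(\zeta^n_s)\,e^{n(h_n-h_n(\zeta_s^n))}\big(1+O(|\zeta-\zeta_s^n|)\big).
\]
Laplace's method therefore gives, with $u=\lim (Z_n/|Z_n|)(\zeta_s^n)$,
\[
(1-\rho_s)\,\frac eu\,b(\zeta_s)+(1+\rho_s)\,\frac{\bar e}{\bar u}\,b(\bar\zeta_s)=0 .
\]
As $u^2=i\zeta_su_s^2/|\zeta_s|$, this is \eqref{eq:wire}.

\emph{Step 3: the axis and infinity.} By Lemma \ref{lem:outer}(a), $\alpha_n\to\alpha$ locally uniformly in $\cO$. Insert $v=\frac i2(U-V)+\psi/\rho$ in \eqref{eq:wkb}, multiply by $P_n$ or $\overline{P_n}$, and take weak limits. We obtain $b=\sqrt{2/\pi}\,(\zeta/\Phi')^{1/2}\alpha$ in $\cO\cap\{z>0,\ \rho\ne0\}$. By Definition \ref{def:adm}(i), $(\zeta/\Phi')^{1/2}$ is the product of $\sqrt{\zeta^2+4}$ and a single valued function. It thus changes sign exactly as $\alpha$ does, and the identity extends to $\cO$. Hence $b$ is holomorphic across $\bR$, and $b=O(|\zeta|^m)$ by Lemma \ref{lem:outer}(a).

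\emph{Step 4: the collars.} Write $w=e^{t+i\theta}$ and $j=j_i$. Let $x$ be the product of $n^{-1/2}w^j$ with one of the four functions
\[
\rho^{1/2}U\,\frac{d\zeta}{d\theta},\qquad\rho^{1/2}\,\overline V\,\frac{d\zeta}{d\theta},\qquad\psi,\qquad\overline\psi,
\]
where $d\zeta/d\theta=iw\,d\zeta/dw$ is holomorphic. These are the components of $X_n$ up to convergent holomorphic factors. Expand $x=\sum_{\mu\in\mathbb Z}x_\mu(t)e^{-i(\mu-j)\theta}$. By \eqref{eq:X} and Lemma \ref{lem:princ}(c),
\begin{equation}\label{eq:modes}
x_\mu'+(\mu-j)x_\mu=r_\mu,\qquad\sum_\mu\|r_\mu\|^2\le C,\qquad\sum_\mu\frac n{1+|\mu|}|x_\mu(0)|^2\le C\|J_n\|^2,
\end{equation}
with norms in $L^2(0,t_0)$. For $\mu>j$ we integrate from $t=0$ and get
\[
\|x_\mu\|^2\le\Big(\frac1n+\frac1{\mu-j}\Big)\frac n\mu|x_\mu(0)|^2+\frac{2\|r_\mu\|^2}{(\mu-j)^2}.
\]
For $\mu<j$ we multiply by a cut-off function, integrate from $t=t_0$, and get
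\begin{equation}\label{eq:low}
\sum_{\mu<j}\Big((j-\mu)^2\|x_\mu\|^2_{L^2(0,t_0/2)}+(j-\mu)|x_\mu(0)|^2\Big)\le C .
\end{equation}
For fixed $\mu-j$, the mode $x_\mu$ is bounded in $H^1(0,t_0)$. Consequently $X_n$ converges in $L^2$ up to the boundary, and the numbers $x_\mu(0)$ converge, for fixed $\mu-j$, to the Laurent coefficients of $\lim x$. These are square summable by \eqref{eq:modes}, so $b\in\cM^m$.

Since $J_n\rightharpoonup0$, Lemma \ref{lem:princ}(c) shows that for the first choice of $x$ the sequences $i\mu^{-1/2}q^+_{-\mu}$ and $(n/\mu)^{1/2}x_\mu(0)$, $\mu\ge1$, differ by $o(1)$ in $\ell^2$. The analogous statement holds for $q^-$. Hence $\tilde\Theta_nJ_n\rightharpoonup I^{-1}b$. For $K\le\mu\le j-K$ we have $n/\mu\le C(j-\mu)/K$, so by \eqref{eq:low} these indices contribute $O(1/K)$ to the squared norm. The indices $\mu<K$ contribute $o(1)$ because $J_n\rightharpoonup0$. Thus $(1-\Pi)\tilde\Theta_nJ_n$ converges strongly.

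\emph{Step 5: the a priori bound.} If it failed, we could take $e_n=1$ and $\|J_n\|\to0$. Then $b=0$ by Step 4. So $X_n\to0$ in $L^2(\Omega'_n)$ and uniformly on $\mathcal T$, and $a_n\to0$ by Lemma \ref{lem:outer}(c). This contradicts $e_n=1$.
\end{proof}

\subsection{Convergence of the subspaces}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Parts (b) and (c) follow from Lemmas \ref{lem:outer} and \ref{lem:compact}. Compact operators are $o(1)$ on $W^l$. Hence Lemma \ref{lem:princ}(a) gives $\|\Theta_nJ\|\asymp\|J\|$. Lemma \ref{lem:princ}(b) gives the formula for $N$, by Parseval's identity and $|d\theta/d\zeta|=|\Phi'|/\omega_i$.

It remains to show that $\mathcal W_n=\tilde\Theta_nW^l$ converges in gap to $\mathcal Z=I^{-1}\cM^m$. We first compare two indices. By Lemma \ref{lem:princ}(a), $\Pi:\mathcal W_n\to\cR(\Pi)$ is Fredholm with real index
\[
2M+4\sum_{i\le M}j_i-2(l-1)=2M+2m+4 .
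\]
On the other side, a Hardy function of growth $m$ is uniquely the sum of a polynomial of degree at most $m$ and of $2M$ functions, each holomorphic outside one curve and zero at infinity. On an upper curve, $\Pi I^{-1}$ retains the negative frequencies of the product of $b$ with a zero-free function of winding number $1$, and symmetrically on a lower curve. On each of the $2M$ summands this is, up to a compact operator, a Toeplitz operator of complex index $1$, while $(1-\Pi)I^{-1}$ is compact. The $M-1$ conditions \eqref{eq:wire} are independent, as one sees by interpolating with rational functions. So $\Pi:\mathcal Z\to\cR(\Pi)$ has real index
\[
2\big((m+1)+2M-(M-1)\big)=2M+2m+4 .
\]

Let $\Pi_{\mathcal Z}$ be the orthogonal projection on $\mathcal Z$. Since $\Pi\mathcal Z$ has finite codimension in $\cR(\Pi)$ and $1-\Pi$ is compact on $\mathcal Z$, the operator $\Pi-\Pi_{\mathcal Z}$ is compact. For unit vectors $x_n\in\mathcal W_n$, Lemma \ref{lem:compact} gives, along a subsequence, $x_n\rightharpoonup x\in\mathcal Z$ and
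\[
(1-\Pi_{\mathcal Z})x_n=(1-\Pi)x_n+(\Pi-\Pi_{\mathcal Z})x_n\longrightarrow(1-\Pi_{\mathcal Z})x=0 .
\]
Thus $\Pi_{\mathcal Z}:\mathcal W_n\to\mathcal Z$ differs from the inclusion by $o(1)$. Its index is the difference of the two indices above, which is $0$. It is therefore onto, and the gap tends to $0$.
\end{proof}

\section{Failure of the range test}

\subsection{A degenerate limit problem}

Let $B\subset\bR^{d+1}$ be a closed ball. Consider a family, continuous in $\lambda\in B$, made of a closed subspace $\cX_\lambda$ of a real Hilbert space, a bounded symmetric form $\cN_\lambda$ on it, and bounded linear maps $\ell:\cX_\lambda\to\bR$ and $\Lambda:\cX_\lambda\to\bR^d$. Suppose that $\ell\neq0$ and that $\cN_\lambda$ induces an isomorphism on $\ker\ell$. There is then a unique $b_\lambda\in\cX_\lambda$ with $\ell(b_\lambda)=1$ and $\cN_\lambda(b_\lambda,\ker\ell)=0$.

\begin{definition}
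Such a family is essential if $\lambda\mapsto(\cN_\lambda(b_\lambda,b_\lambda),\Lambda b_\lambda)$ does not vanish on $\partial B$ and has nonzero Brouwer degree.
\end{definition}

For an essential family there is $\lambda$ with $\Lambda b_\lambda=0$ and $\cN_\lambda(b_\lambda,\cX_\lambda)=0$. The property is preserved when the subspaces are perturbed slightly in gap, and the forms and maps slightly in norm, uniformly in $\lambda$.

Fix an even integer $d\ge2$ and put $M=2d+1$. We call $b$ \emph{even} if $b(-\bar\zeta)=\overline{b(\zeta)}$, and we mark the corresponding subspaces by the index $\ev$. We let $\ell(b)=b(0)$, and $\Lambda b$ lists the coefficients of $(i\zeta)^{d+1},\dots,(i\zeta)^{2d}$ in the expansion of $b$ at infinity. These numbers are real when $b$ is even. For $T$ large, the \emph{centers} $a_i$ are the two points $\pm2i$ and the $4d$ \emph{satellites}
\[
a_{j,\pm}=jT\pm\sqrt2+2i\quad\text{and}\quad\overline{a_{j,\pm}},\qquad j=\pm1,\dots,\pm d/2 .
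\]
We number $1,\dots,d$ the satellites of the first quadrant. For $\lambda=(\lambda_0,\dots,\lambda_d)$ we put $\kappa_i=\lambda_0$ at $\pm2i$ and $\kappa_i=1$ at the satellites. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:poly}
For $T$ large there is a ball $B\subset\{\lambda_0>0\}$ with the following properties. For $\lambda\in B$, the $2d$ real conditions $b(\bar a_s)=\frac13e^{i\lambda_s}b(a_s)$, $1\le s\le d$, are independent on even polynomials of degree at most $2d$. Their solution spaces, with $\ell$, $\Lambda$ and the forms $\re\sum_i\kappa_i\,b(a_i)b'(\bar a_i)$, are an essential family.
\end{lemma}

Suppose that a section has one component around each center, and $d$ critical points $\zeta_1,\dots,\zeta_d$ in the open first quadrant. For $\lambda\in B$ we then define $\cM^{2d}$ and $\cN$ by
\begin{equation}\label{eq:choice}
t_s=\frac{\rho_s-1}{\rho_s+1}e^{i\lambda_s}\ \text{ at }\zeta_s,\qquad\overline{t_s}\ \text{ at }-\bar\zeta_s,\qquad\kappa=\frac{\kappa_i}{\text{length of the curve}}\ \text{ around }a_i .
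\end{equation}

\begin{proposition}\label{prop:model}
There is a nonempty $C^6$-open set $\mathcal U_d$ of admissible sections of this type for which the family $(\cM^{2d}_\ev,\cN,\ell,\Lambda)$ is essential.
\end{proposition}
\begin{proof}
Take $R>2\max|a_i|$ and $h_0=\sum\omega_i\log|\zeta-a_i|$, with $\omega_i=\varepsilon$ at the satellites and $\omega_i=\frac12-2d\varepsilon$ at $\pm2i$. As $\varepsilon\to0$, the function $\sum\omega_i/(\zeta-a_i)$ tends to $\zeta/(\zeta^2+4)$ away from the satellites. By Rouch\'e's theorem it has one simple zero tending to each satellite, and its only other zero is $0$. Fix $\varepsilon$ so small that the inequality in Definition \ref{def:adm}(i) holds, and that Lemma \ref{lem:poly} remains true with the conditions \eqref{eq:wire}, \eqref{eq:choice} imposed at these zeros. This is possible because $(\rho_s-1)/(\rho_s+1)\to\frac13$.

Let $\Sigma=\{h_0<-L\}$, whose Green function is $h_0+L$. As $L\to\infty$, the $2M$ boundary curves shrink to the centers and, after rescaling, converge smoothly to the unit circle. Write $b=b^0+\sum_ib^i$, where $b^0$ is a polynomial of degree at most $2d$ and $b^i$ is holomorphic outside the $i$-th curve and zero at infinity. Measure $b^i$ in $L^2$ of the rescaled curve. Then $b^i$ ranges over a space that converges in gap to the space of series $\sum_{\mu\ge1}b^i_\mu(\zeta')^{-\mu}$ on the circle $|\zeta'|=1$. Its values at $0$, at the critical points and on the other curves are $o(\|b^i\|)$.

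The family therefore converges to the direct sum of the polynomial family and of the space of even collections $(b^i)$. On the latter, $\ell$ and $\Lambda$ vanish and the quadratic form is $\re\sum_i\kappa_i\sum_\mu b^i_\mu b^{\bar\imath}_\mu$, where $\bar\imath$ labels the conjugate center. This form induces an isomorphism, so the sum is essential. Hence so is the family of $\Sigma$ for $L$ large.

Cauchy projections and critical points depend continuously on the section, so all nearby sections also give essential families. Finally, Maxwell eigenvalues are discrete, and a slight dilation ensures Definition \ref{def:adm}(iii).
\end{proof}

\subsection{Weakly scattered incident waves}

\begin{proposition}\label{prop:waves}
Let $r\ge6$, let $d\geq2$ be even and let $\Sigma\in\mathcal U_d$ be smooth. There are a sequence of integers $n\to\infty$, smooth sections $\Sigma_n\to\Sigma$ in $C^r$ with far field operators $F_n$, and densities $g_n$ such that
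\begin{equation}\label{eq:small}
\|g_n\|\,\|F_ng_n\|\le Cn^{1/2-d},\qquad\|A^*g_n\|\ge c>0,
\end{equation}
and $n^{r+1/2}E_{g_n}$ converges locally uniformly in $D$ to an analytic field $\mathcal F$ that does not vanish identically on any component of $D$. If only \eqref{eq:small} is required, the sections can be chosen to converge in $C^\infty$.
\end{proposition}
\begin{proof}
\emph{Step 1: the sections.} By Dirichlet's approximation theorem there is a sequence $n\to\infty$ along which all the numbers $n\omega_i$ and $n\im\Phi(\zeta_s)/2\pi$ approach integers (fix any branch at $\zeta_s$). Let $j_i$ be the integer nearest to $n\omega_i$, for all $2M$ curves. For large $n$ we have $\sum j_i=n$, which is even by symmetry. Set
\begin{equation}\label{eq:P}
P_{n,\lambda}=\exp\Big(n\Phi+\sum_i(j_i-n\omega_i)\log(\zeta-a_i)+\chi_\lambda\Big).
\end{equation}
Here $\chi_\lambda$ is a real polynomial in $1/(\zeta^2+4)$, affine in $\lambda$, such that the numbers $u_s=e^{i\im\chi_\lambda(\zeta_s)}$ produce in \eqref{eq:ts} the values \eqref{eq:choice}. It exists because the $d$ numbers $1/(\zeta_s^2+4)$ are distinct and lie in the lower half plane. The function $P_{n,\lambda}$ is single valued, even and real on $\bR$.

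Define $\eta_\lambda$ on $\partial\Sigma$ so that the weight in \eqref{eq:ts} is a fixed small multiple of that in \eqref{eq:choice}, and extend it smoothly and symmetrically. The constant factor does not affect essentiality, and it makes $\eta_\lambda$ as large as we wish. The curves $\log|P_{n,\lambda}|=\eta_\lambda$ near $\partial\Sigma$ then bound a section $\Sigma^0_{n,\lambda}\supset\overline\Sigma$, which tends to $\Sigma$ in $C^\infty$. We obtain $\Sigma_{n,\lambda}$ by moving the upper curves of $\Sigma^0_{n,\lambda}$ inwards by the distance
\[
\delta=n^{-r-1}\Big(1+\re\big(e^{iK\theta}P_{n,\lambda}/|P_{n,\lambda}|\big)\Big),
\]
and the lower ones symmetrically. The integer $K$ will be fixed in Step 4. We have $\|\delta\|_{C^r}=O(1/n)$. For the last assertion of the proposition we take $\delta=0$ instead, which changes nothing in Steps 2 and 3.

The critical points of $\Sigma_{n,\lambda}$ lie within $O(1/n)$ of those of $\Sigma$, and $P'_{n,\lambda}/P_{n,\lambda}=O(1)$ there. So \eqref{eq:hyp} holds along every sequence $\lambda_n\to\lambda$, and Proposition \ref{prop:limit} applies uniformly in $\lambda\in B$.

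\emph{Step 2: an exact degeneracy.} The reflection $z\mapsto-z$ preserves $N$ and the spaces $W^l$, and $\Theta_n$ intertwines it with $b(\zeta)\mapsto\overline{b(-\bar\zeta)}$. Let $l=n-2d-1$. Proposition \ref{prop:limit} with $m=2d$ and $m=d$ gives
\[
\Theta_nW^l_\ev\to\cM^{2d}_\ev,\qquad\Theta_nW^{l+d}_\ev\to\cM^d_\ev=\cM^{2d}_\ev\cap\ker\Lambda .
\]
Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections on $\cM^{2d}_\ev$ and $\Theta_nW^{l+d}_\ev$. Equip $\Theta_nW^l_\ev$ with the form $-N/\pi$ and the maps $\ell\,\Pi_1$ and $\Lambda\Pi_1(1-\Pi_2)$. This family is continuous in $\lambda$ and converges uniformly to that of Proposition \ref{prop:model}, so it is essential for large $n$. Since $\Lambda$ is injective on $\cM^{2d}_\ev\ominus\cM^d_\ev$, the kernel of the last map is exactly $\Theta_nW^{l+d}_\ev$. We thus find $\lambda_n\in B$ and a current $J_n$ on $\Sigma_n:=\Sigma_{n,\lambda_n}$ with
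\[
J_n\in W^{l+d}_\ev,\qquad N(J_n,W^l)=0,\qquad\|J_n\|\asymp1 .
\]
Here we used that even and odd currents are $N$-orthogonal. Along a subsequence, $\lambda_n\to\lambda$ and $\Theta_nJ_n\to b_\lambda$. Let $g_n^0$ and $g_n$ be given by Lemma \ref{lem:surf}. The tangential trace of $E_{g_n}$ is that of the radiating field of $J_n$, so $\|A^*g_n\|\ge c$.

\emph{Step 3: the size of $g_n$ and $F_ng_n$.} Put $\epsilon_{l'}=l'(\capa\Sigma_n)^{l'}/\gamma_{l'}$, so that $\epsilon_{l'+1}\le C\epsilon_{l'}/l'$. There are $l_1$ and $C$, independent of $n$, such that for $l'\ge l_1$:
\begin{enumerate}[(i)]
\item $\|(AJ)_{l''}\|\le C\epsilon_{l'}(l')^{-(l''-l')/2}\|J\|$ for all $J\in W^{l'}$ and $l''\ge l'$;
\item every element of $\cY_{l'}$ of norm $\epsilon_{l'}$ equals $(AJ)_{l'}$ for some $J\in W^{l'}$ with $\|J\|\le C$.
\end{enumerate}
Indeed, consider any sequence of pairs $(n,l')$ with $l'\to\infty$. Let $n'\in\{l'+1,l'+2\}$ be even. Use \eqref{eq:P} with $n'$, the Green function of $\Sigma_n$, $\chi=0$, and symmetric integers $j_i=n'\omega_i+O(1)$ of sum $n'$. The hypotheses of Section \ref{sec:limit} hold along a subsequence, with $m\in\{0,1\}$. Then (i) follows from Proposition \ref{prop:limit}(c) and \eqref{eq:series}, since $\gamma_{l'+1}\ge2l'\gamma_{l'}$. Property (ii) follows from parts (a) and (c), because $\cM^m$ contains rational functions with any prescribed coefficient of $\zeta^m$. A contradiction argument gives the uniformity.

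Write $g_n^0=\sum_{l'<l}g_{l'}$ with $g_{l'}\in\cY_{l'}$, and recall that $|(g^0_n,AJ)|=|N(J_n,J)|\le C\|J\|$. Testing with the currents of (ii) gives
\[
\|g_{l'}\|\le\frac C{\epsilon_{l'}}+\frac C{\sqrt{l'}}\max_{l''>l'}\|g_{l''}\|\qquad(l_1\le l'<l).
\]
After increasing $l_1$, this yields $\|g_{l'}\|\le C/\epsilon_l$ in that range. The same bound follows for $l'<l_1$ by testing with bounded currents whose first $l_1-1$ components are prescribed. So $\|g^0_n\|\le C\sqrt n/\epsilon_l$. By (i), $\|AJ_n\|\le C\epsilon_{l+d}\le Cn^{-d}\epsilon_l$. Lemma \ref{lem:surf} now gives \eqref{eq:small}.

\emph{Step 4: the incident field inside the obstacle.} Let $y$ range over a compact subset of $D$, and let $E_{y,p}$ be the radiating dipole field. By Lemma \ref{lem:surf},
\[
p\cdot E_{g_n}(y)=\int_{\Gamma_n}J_n\cdot E_{y,p}\,ds .
\]
Let $D^0_n\supset D_n$ be the body generated by $\Sigma^0_{n,\lambda_n}$. Split $E_{y,p}=\cE+E_*$, where $E_*$ solves Maxwell's equations in $D_n^0$ and $\nu\times\cE=0$ on $\partial D_n^0$. As $D_n^0\to D$ in $C^\infty$, the field $E_*$ has an extension supported in $\mathcal B$ and bounded in any given $C^q$ norm. The residual $(\curl\curl-1)E_*$ vanishes in $D^0_n$, so outside $D_n$ it is $O(h_n^q)=O(n^{-q}e^{nh_n})$ for any given $q$. Since $(\curl\curl-1)E[J_n]$ is the surface distribution $J_n$, Proposition \ref{prop:limit}(b) gives
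\[
\int_{\Gamma_n}J_n\cdot E_*\,ds=\int_{\bR^3}E[J_n]\cdot(\curl\curl-1)E_*\,dx=O(n^{1/2-q}).
\]

Next, regard $\cE$ as a $1$-form and pull it back from $\Gamma_n$ to $\partial D_n^0$, where its tangential part vanishes. By Cartan's formula the result is $-\nabla_\Gamma(\delta\,\nu\cdot\cE)+\delta\,\nu\times\curl\cE$, up to $O(n^{-2r})$ in $C^1$. Also $\nu\cdot\cE=-\dv_\Gamma(\nu\times\curl\cE)$. Integrating by parts twice, with $J_n$ transported to $\partial D_n^0$, we get
\begin{equation}\label{eq:pair}
p\cdot E_{g_n}(y)=\int_{\partial D^0_n}\big(\nabla_\Gamma(\delta\,\dv_\Gamma J_n)+\delta J_n\big)\cdot(\nu\times\curl\cE)\,ds+O(n^{-2r}).
\end{equation}

The convergence $\Theta_nJ_n\to b_\lambda$ implies that $n^{-1/2}P_nq^\pm/|P_n|$ converge as distributions on each $\cC_i$. Since $\rho^{1/2}\sigma|d\zeta/d\theta|=\frac12(q^--q^+)$, the definition of $\Theta_n$ gives
\[
n^{r+1/2}\delta\sigma\rightharpoonup\re(e^{iK\theta}\sigma_\lambda),\qquad
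\sigma_\lambda=\frac{i\tau\,e^{-\eta_\lambda}}{e^{i\pi/4}(\zeta\rho)^{1/2}}\;\frac{b_\lambda(\zeta)+\overline{b_\lambda(\bar\zeta)}}2 .
\]
In the same way $n^{r+1/2}\delta J_\varphi$ converges. Moreover $n^{r+1/2}\delta J_\tau\to0$, because $J_\tau$ is bounded in $H^{1/2}$.

The holomorphic function $b_\lambda(\zeta)+\overline{b_\lambda(\bar\zeta)}$ equals $2$ at the origin. So the functions $\sigma_\lambda$, $\lambda\in B$, form a compact subset of $L^2(\cC_i)\setminus\{0\}$, which does not depend on $K$. By the Riemann--Lebesgue lemma, as $K\to\infty$ the mean of $\re(e^{iK\theta}\sigma_\lambda)$ tends to $0$ and its squared norm tends to $\frac12\|\sigma_\lambda\|^2$, uniformly in $\lambda$. We fix $K$ so that this function is nonconstant on every $\cC_i$, for every $\lambda\in B$.

Now $\nu\times\curl\cE$ is, up to sign, the Poisson kernel of the interior boundary value problem. By \eqref{eq:pair}, $n^{r+1/2}E_{g_n}$ converges locally uniformly to the Maxwell solution $\mathcal F$ in $D$ whose tangential trace, a distribution, has the $\tau$-component $\pm e^{i\varphi}\partial_\tau\re(e^{iK\theta}\sigma_\lambda)$. This trace is nonzero on each torus.
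\end{proof}

\subsection{The counterexamples}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $k>0$. In both statements below, $D$ is a finite union of coaxial solid tori with disjoint closures, its complement is connected, and $k^2$ is not a Maxwell eigenvalue of $D$.
\begin{enumerate}
\item For every integer $r\ge2$ there is a perfect conductor $D$ of class $C^r$ such that
\[
\phi_{y,p}\notin\cR\big((F^*F)^{1/4}\big)=\cR\big(F_\#^{1/2}\big)\qquad\text{for almost every }(y,p)\in D\times S^2 .
\]
\item There is a perfect conductor $D$ of class $C^\infty$ such that $\cR(G)\not\subset\cR\big((F^*F)^{1/4}\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $k=1$ and $r\ge6$. Take $d=2r+2$ and a smooth section in $\mathcal U_d$. Let $\mathfrak B$ be a small open ball in the Banach space of symmetric $C^r$ normal graphs over its boundary, so that $\mathfrak B\subset\mathcal U_d$. For an integer $q\ge1$, let $\mathfrak B_q$ be the set of sections in $\mathfrak B$ for which there are a density $g$ and a compact set $\mathcal K\subset D\times S^2$ with
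\[
|(D\times S^2)\setminus\mathcal K|<1/q,\qquad|p\cdot E_g(y)|^2>q\,\|g\|\,\|Fg\|\quad\text{on }\mathcal K .
\]
This set is open, because $F$ depends continuously on the section.

It is also dense. Smooth sections are dense in $\mathfrak B$, so apply Proposition \ref{prop:waves} to one of them. By analyticity, $p\cdot\mathcal F(y)\ne0$ for almost every $(y,p)\in D\times S^2$. On any compact set where this function does not vanish,
\[
|p\cdot E_{g_n}(y)|^2\ge c\,n^{-2r-1}\ge c'\,n^{1/2}\,\|g_n\|\,\|F_ng_n\| .
\]
Hence $\Sigma_n\in\mathfrak B_q$ for large $n$.

By Baire's theorem some section lies in all the sets $\mathfrak B_q$. For this section, \eqref{eq:nec} shows that the pairs $(y,p)\in D\times S^2$ with $\phi_{y,p}=(F^*F)^{1/4}u$ and $\|u\|^2\le q_0$ lie in a set of measure less than $1/q$, for every $q\ge q_0$. This proves the first statement.

For the second, take $d=2$ and work in the Fr\'echet space of smooth symmetric graphs. The sections for which $\|A^*g\|^2>q\|g\|\|Fg\|$ for some $g$ form an open subset of $\mathcal U_2$. It is dense by \eqref{eq:small} and the last assertion of Proposition \ref{prop:waves}. Choose a section in the intersection over $q$. If $\cR(A)=\cR(G)$ were contained in $\cR((F^*F)^{1/4})$, Douglas' lemma \cite{Dou66} would give
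\[
\|A^*g\|^2\le C\|(F^*F)^{1/4}g\|^2\le C\|g\|\|Fg\|\qquad\text{for all }g,
\]
which is a contradiction.
\end{proof}

\begin{remark}
The proof shows that the counterexamples are residual in a nonempty open set of symmetric bodies of revolution. The inf-criterion of \cite{KG08} fails at the same pairs $(y,p)$, since $|(Fg,g)|\le\|g\|\|Fg\|$.
\end{remark}

\begin{remark}
The obstacles are disconnected, and the number of tori in the first statement grows with $r$. We do not decide whether the pointwise equivalence in \eqref{eq:test} can fail for a connected obstacle or for a $C^\infty$ one.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:outer}]
(a) For $|\xi|\ge R$ write $P_n=p_n\xi^n\pi_n$. By evenness, $\log\pi_n=O(n|\xi|^{-2})$. Consider the single valued function
\[
\beta=\frac{P_n}n\,\xi^{1-m}e^{-\xi^2/4n}\sum_{l'\ge l}c_{l'}F_{l'}=\frac{p_n\pi_n}n\sum_{l'\ge l}c_{l'}\xi^{l-l'}\,\big(\xi^{l'+2}F_{l'}e^{-\xi^2/4n}\big),
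\]
and let $\beta^*=\max_{|\xi|=\sqrt n}|\beta|$. Using \eqref{eq:biorth} on the circle $|\xi|=\sqrt n$, together with \eqref{eq:bessel}, we get
\begin{equation}\label{eq:cl}
|c_{l'}|\le C\beta^*\,np_n^{-1}n^{(l'-l)/2}.\tag{A.1}
\end{equation}
On the circle $|\xi|=2\sqrt n$ the last factor in the series is bounded, and tends to $1$ for each fixed $l'-l$. So on that circle $\beta$ differs by $o(\beta^*)$ from a function that is holomorphic outside it and equals $p_nc_l/n$ at infinity. Hence the part of the Laurent series of $\beta$ with positive exponents is $o(\beta^*)$ for $|\xi|\le\sqrt n$, and the constant term is $p_nc_l/n+o(\beta^*)$. The maximum principle, applied to the part with nonpositive exponents, gives
\[
\max_{R\le|\xi|\le\sqrt n}|\beta|\le\max_{|\xi|=R}|\beta|+o(\beta^*).
\]

The function $|\alpha_n|\,|\xi^2+4|^{(1-m)/2}$ is single valued and subharmonic in $\cO$, and it is comparable to $|\beta|$ for $R\le|\xi|\le\sqrt n$. By the maximum principle in $\cO\cap\{|\xi|<\sqrt n\}$ it is at most
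\[
Ca_n+C\beta^*\,\frac{\log|\xi^2+4|}{\log n}.
\]
The last two bounds yield $\beta^*\le Ca_n+o(\beta^*)$, that is $\beta^*\le Ca_n$. All the claims of (a) follow.

(b) Put $\mathsf r^2=(\xi-\zeta)(\xi-\bar\zeta)$ and $\mathsf G=\cos\mathsf r/\mathsf r$. We have
\[
v(\zeta)=\frac1{\pi i}\int_{\bar\zeta}^{\zeta}f(\xi)\,\mathsf G\,d\xi,
\]
where the path is $L_\zeta$ together with its conjugate, and $\mathsf r>0$ where it crosses $\bR$. Near the axis this is the classical formula
\[
v=\frac1\pi\int_0^\pi f(z+i\rho\cos t)\cos(\rho\sin t)\,dt
\]
of \cite{Hen53}. It extends to $\overline\cO$ by analytic continuation in $\zeta$.

On bounded sets $\int|\mathsf G|\,|d\xi|\le C$, and $h_n$ increases along $L_\zeta$. So (a) gives $|v|\le Cna_n/|P_n|$ on bounded subsets of $\overline\cO$. Away from the axis, \eqref{eq:ascent} localizes the integral at its ends. Near $\xi=\zeta$ we have $\mathsf r^2\sim2i\rho(\xi-\zeta)$ and $f(\xi)\sim n\alpha_n(\zeta)e^{-n\Phi_n'(\zeta)(\xi-\zeta)}/P_n(\zeta)$. Laplace's method gives \eqref{eq:wkb}, and the bound $|v|\le C\sqrt n\,a_n/|P_n|$ on compact subsets of $\cO\cap\{\rho>0\}$. Interior estimates on balls of radius $1/n$ give the same bounds for $\nabla v/n$.

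Now integrate the two equations \eqref{eq:ode} in turn along $L_\zeta$, starting from the axis. By \eqref{eq:ascent}, the part of the path at a fixed distance from $\zeta$ is exponentially negligible, and the remaining part gains a factor $1/n$. This bounds $Q_z$ and $\psi$, hence also $Q_\rho$, by $C\sqrt n\,a_n/|P_n|$.

(c) Let $\xi$ lie on the upper half of $\partial\cO$. Let $\mathcal L$ be the part in $\{\rho>0\}$ of the boundary of the $1/n$-neighborhood of $L_\xi$. Then
\[
f(\xi)=\frac12\int_{\mathcal L}\rho\,(\mathsf G\,\partial_\nu v-v\,\partial_\nu\mathsf G)\,|d\zeta| .
\]
Indeed, when $\xi$ is replaced by a real point of the neighborhood, this is Green's formula on the surface generated by $\mathcal L$. Both sides are holomorphic as $\xi$ moves along the path, since $\mathsf r\ne0$ on $\mathcal L$. The same argument applies to $f(\bar\xi)$.

At a point of $\mathcal L$ at small distance $t\ge1/n$ from $\xi$ we have $|\mathsf G|\le Ct^{-1/2}$ and $|\nabla\mathsf G|\le Ct^{-3/2}$. By \eqref{eq:ascent} and interior estimates,
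\[
|P_n(\xi)|\,\big(|v|+n^{-1}|\nabla v|\big)\le C\sqrt n\,e^{-cnt}\sup_{\mathcal T}|X_n| .
\]
This part of $\mathcal L$ contributes at most $Cn\sup_{\mathcal T}|X_n|$ to $|P_nf(\xi)|$. By the bounds obtained in (b), the rest contributes $O(e^{-cn}a_n)$. So $a_n\le C\sup_{\mathcal T}|X_n|+o(a_n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
\emph{A solution of degree $d$.} We look for $b_0=\prod_j(\zeta-\xi_j)$ with
\begin{equation}\label{eq:mod}
|b_0(\overline{a_{j,\pm}})|=\tfrac13|b_0(a_{j,\pm})|\qquad\text{for all }j\text{ and both signs}.\tag{A.2}
\end{equation}
At $\xi_j=jT-3i$ we have $|\overline{a_{j,\pm}}-\xi_j|^2=3$ and $|a_{j,\pm}-\xi_j|^2=27$, while
\[
(a_{j,\pm}-\xi_j)(\overline{a_{j,\pm}}-\xi_j)=\Delta_\pm:=-3\pm6\sqrt2\,i .
\]
The differential of $\log|(\overline{a_{j,\pm}}-\xi_j)/(a_{j,\pm}-\xi_j)|$ in $\xi_j$ is $\re(-4i\,d\xi_j/\Delta_\pm)$, and these two real forms are independent. The other factors of $b_0$ contribute $o(1)$ in $C^1$ as $T\to\infty$. So \eqref{eq:mod} has a nondegenerate solution $\xi_j=jT-3i+o(1)$. By uniqueness $\xi_{-j}=-\bar\xi_j$, so $b_0$ is even. Define $\lambda_s^0$ by $b_0(\bar a_s)=\frac13e^{i\lambda^0_s}b_0(a_s)$.

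\emph{Independence of the conditions.} Let $b$ be an even polynomial of degree at most $2d$ that satisfies the same conditions. Write
\[
\frac b{b_0}=u+\sum_j\frac{\beta_j}{\zeta-\xi_j},\qquad u'(\zeta)=\tilde u(\zeta/T),\qquad\deg\tilde u\le d-1 .
\]
This function takes equal values at $a_{j,\pm}$ and $\overline{a_{j,\pm}}$. As $T\to\infty$, the resulting square linear system for $(\tilde u,\beta)$ tends to $\tilde u(j)=\beta_j/\Delta_\pm$. The latter has only the zero solution, since $\Delta_+\ne\Delta_-$. So for large $T$, $b$ is a multiple of $b_0$. The space of even polynomials has real dimension $2d+1$, hence the $2d$ conditions are independent, at $\lambda^0$ and nearby. As $b_0(0)\ne0$, we have $\ker\ell=\{0\}$, and $b_\lambda$ is smooth in $\lambda$ and independent of $\lambda_0$.

\emph{The degree.} We have $\Lambda b_0=0$. Suppose that a variation of $(\lambda_1,\dots,\lambda_d)$ produces a derivative $\dot b$ with $\Lambda\dot b=0$. Then $b_0+\varepsilon b_0(0)\dot b$ has degree $d$ and satisfies \eqref{eq:mod} to first order in $\varepsilon$. By nondegeneracy its zeros are stationary, so $\dot b$ is a multiple of $b_0$. Since $\dot b(0)=0$, we get $\dot b=0$, and the variation is zero. Thus $(\lambda_1,\dots,\lambda_d)\mapsto\Lambda b_\lambda$ has an invertible Jacobian.

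Finally, pairing $\xi_j$ with $\xi_{-j}$ shows that $b_0(2i)b_0(-2i)>0$. On the other hand,
\[
b_0(a_{j,\pm})\,b_0(\overline{a_{j,\pm}})=\Delta_\pm\prod_{j'\ne j}(jT-j'T)^2\,(1+o(1))
\]
has negative real part. So the form vanishes on $b_0$ for exactly one $\lambda_0^0>0$, and its derivative in $\lambda_0$ is nonzero. The full Jacobian at $\lambda^0$ is block triangular and invertible, and any small ball $B$ centered at $\lambda^0$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH03} A. Buffa and R. Hiptmair. Galerkin boundary element methods for electromagnetic scattering. In \emph{Topics in Computational Wave Propagation}, Springer, 2003, 83--124.

\bibitem{Buk08} A. L. Bukhgeim. Recovering a potential from Cauchy data in the two-dimensional case. \emph{J. Inverse Ill-Posed Probl.} 16 (2008), 19--33.

\bibitem{CC05} F. Cakoni and D. Colton. Open problems in the qualitative approach to inverse electromagnetic scattering theory. \emph{European J. Appl. Math.} 16 (2005), 411--425.

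\bibitem{CCM11} F. Cakoni, D. Colton and P. Monk. \emph{The Linear Sampling Method in Inverse Electromagnetic Scattering}. SIAM, 2011.

\bibitem{CCH13} M. Chamaillard, N. Chaulet and H. Haddar. Analysis of the factorization method for a general class of boundary conditions. arXiv:1309.3854, 2013.

\bibitem{CFH03} F. Collino, M. Fares and H. Haddar. Numerical and analytical studies of the linear sampling method in electromagnetic inverse scattering problems. \emph{Inverse Problems} 19 (2003), 1279--1298.

\bibitem{CK19} D. Colton and R. Kress. \emph{Inverse Acoustic and Electromagnetic Scattering Theory}. Springer, 4th edition, 2019.

\bibitem{Dou66} R. G. Douglas. On majorization, factorization, and range inclusion of operators on Hilbert space. \emph{Proc. Amer. Math. Soc.} 17 (1966), 413--415.

\bibitem{Fur21} T. Furuya. Remarks on the factorization and monotonicity method for inverse acoustic scatterings. arXiv:2101.06923, 2021.

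\bibitem{Hen53} P. Henrici. Zur Funktionentheorie der Wellengleichung. \emph{Comment. Math. Helv.} 27 (1953), 235--293.

\bibitem{Hen26} F. Henr\'iquez. Shape holomorphy of the Helmholtz Calder\'on projector and the Maxwell EFIE on $C^{1,1}$ surfaces and screens. arXiv:2610.14888, 2026.

\bibitem{Kir98} A. Kirsch. Characterization of the shape of a scattering obstacle using the spectral data of the far field operator. \emph{Inverse Problems} 14 (1998), 1489--1512.

\bibitem{Kir04} A. Kirsch. The factorization method for Maxwell's equations. \emph{Inverse Problems} 20 (2004), S117--S134.

\bibitem{KG08} A. Kirsch and N. Grinberg. \emph{The Factorization Method for Inverse Problems}. Oxford University Press, 2008.

\bibitem{PL26} G. Pelekanos and K. H. Leem. Source conditions and sharp transition asymptotics for the factorization method with far-field data. arXiv:2611.26778, 2026.

\bibitem{Wid69} H. Widom. Extremal polynomials associated with a system of curves in the complex plane. \emph{Adv. Math.} 3 (1969), 127--232.

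\end{thebibliography}

\end{document}
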